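\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,esint}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle v\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cc}{\mathsf c}
\newcommand{\sn}{\mathsf s}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\mb}{\mathfrak m_\beta}
\newcommand{\eb}{\mathfrak e_\beta}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\tF}{\widetilde F}
\newcommand{\one}{\mathbf 1}
\newcommand{\para}[1]{\par\medskip\noindent\underline{#1}.\enspace}
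\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textit{#1}}.\enspace}

\title{The Landau Approximation in Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the Landau equation from the Boltzmann equation in bounded $C^2$ domains with in-flow, diffuse, specular or Maxwell boundary conditions, for $-3\le\gamma\le0$. Every H\"older continuous, rapidly decaying Landau solution without vacuum, of any size, is a uniform limit of Boltzmann solutions with the same data. For the Rutherford cross section truncated at the Debye length, the error in a weighted $L^\infty$ norm is of order $1/\ln\Lambda$ up to the boundary, and this order is optimal. The proof combines interior Schauder estimates, a regularization near the wall, and the comparison principle with an explicit barrier at the grazing set.
\end{abstract}

\maketitle
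\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Landau \cite{Landau} obtained his equation from the Boltzmann equation for Coulomb particles by discarding encounters beyond the Debye length and expanding in the deflection angle. The terms he neglected are smaller than those he kept by a factor $\ln\Lambda$, the Coulomb logarithm. The expansion needs more than two velocity derivatives of the distribution. At a wall that emits or thermalizes particles, even the second derivatives can be unbounded. We prove that the approximation remains valid there, with the same accuracy.

\subsection{Problem Formulation}

Let $\Om\subset\R^3$ be a bounded $C^2$ domain with outward unit normal $n$, and let $Y:=\partial_t+v\cdot\nabla_x$. The Boltzmann equation is $YG=Q_B(G,G)$, where
\begin{align*}
Q_B(G,H)(v)&:=\int_{\R^3}\int_{\mathbb S^2}B(r,\theta)\bigl(G(v_*')H(v')-G(v_*)H(v)\bigr)\dd\sigma\dd v_*,\\
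v'&:=\frac{v+v_*+r\sigma}2,\qquad v_*':=\frac{v+v_*-r\sigma}2,\qquad r:=|v-v_*|,
\end{align*}
and $\theta$ is the angle between $\sigma$ and $v-v_*$. After the usual symmetrization, $B\ge0$ is supported in $0<\theta\le\frac\pi2$. We write $\cc:=\cos\frac\theta2$, $\sn:=\sin\frac\theta2$ and $\tau:=\tan\frac\theta2\in(0,1]$.

Fix $\gamma\in[-3,0]$. Let $\Pi(z)$ be the orthogonal projection onto $z^\perp$, and set
\[
a(z):=|z|^{\gamma+2}\Pi(z),\qquad S_0:=\begin{cases}2(\gamma+3)|z|^\gamma,&\gamma>-3,\\8\pi\delta_0,&\gamma=-3.\end{cases}
\]
The Landau equation is $YF=Q(F,F)$, where
\begin{equation}\label{Q}
Q(G,H):=\operatorname{div}_v\bigl((a*G)\nabla_vH-((\operatorname{div}a)*G)H\bigr)=(a*G):D_v^2H+(S_0*G)H.
\end{equation}

The Coulomb case is $\gamma=-3$. In suitable units, an encounter with impact parameter $I$ has $\tau=1/(Ir^2)$, which gives the Rutherford kernel $\frac14r^{-3}\sn^{-4}$. We keep the encounters with $I\le\Lambda$, where $\Lambda$ is the Debye length. Symmetrization and normalization give
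\begin{equation}\label{Debye}
B_\Lambda(r,\theta):=\frac{1}{2\pi r^3\ln\Lambda}\Bigl(\sn^{-4}\one_{\{\Lambda r^2\tau\ge1\}}+\cc^{-4}\one_{\{\Lambda r^2\ge\tau\}}\Bigr).
\end{equation}

Let $\Sigma_\pm:=\{(x,v)\in\partial\Om\times\R^3:\pm n\cdot v>0\}$ and $R_xv:=v-2(n\cdot v)n$. Both equations carry the boundary condition
\begin{equation}\label{bc}
H=\cR H+\iota g\quad\text{on }\Sigma_-,\qquad \cR H:=(1-\iota)H(t,x,R_xv)+\iota M\,j(H),
\end{equation}
where $j(H):=\int_{n\cdot w>0}H(t,x,w)(n\cdot w)\dd w$. In-flow corresponds to $\iota=1$ and $M=0$. Maxwell reflection corresponds to $g=0$ and a wall Maxwellian $M$, whose temperature may vary. It is diffuse for $\iota=1$ and specular for $\iota=0$.

\subsection{Notation}

\para{General conventions} Fix $0<T<T_*$ and $0<\beta<\alpha<1$. Put $\la:=(1+|v|^2)^{1/2}$. We write $|H|_k:=\operatorname{ess\,sup}_v\la^k|H|$. The norm $\|H\|_k$ of the space $L^\infty_k$ also takes the supremum in the remaining variables, with $t\in(0,T)$. H\"older spaces are Euclidean. The constants $c,C$, and those implicit in $\lesssim$, may depend on $\Om,\gamma,\alpha,\beta,T,T_*$, the velocity weights, the wall data and the Landau solution. They never depend on $B$ or on the small parameter $m$. A constant depending on $B$ is written $C_B$.

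\para{Kernels} We call $B$ \emph{admissible} if $r^3B(r,\theta)$ is nondecreasing in $r$ and $\int B\dd\sigma\le C_B(r+r^{-\kappa_B})$ for some $\kappa_B\in[0,3)$. For such a kernel define
\begin{gather*}
K_B(r,\theta):=2\pi\cc^{-3}B(r/\cc,\theta)\sin\theta,\qquad \overline K_B(\theta):=\sup_{r>0}\frac{K_B(r,\theta)}{1+r^{-4}},\\
\Psi_B(r):=\int_0^{\pi/2}\tau^2K_B\dd\theta,\qquad S_B(z):=\int_0^{\pi/2}K_B(|z|,\theta)\dd\theta-\int_{\mathbb S^2}B(|z|,\theta)\dd\sigma.
\end{gather*}
Monotonicity gives $S_B\ge0$. With $D$ the signed measure $S_B-S_0$, the distance from $B$ to the Landau kernel is
\begin{equation}\label{m}
\begin{aligned}
\mb(B):={}&\sup_{r>0}\frac{|\Psi_B(r)-4r^\gamma|}{1+r^{-4}}+\int_0^{\pi/2}\tau^{2+\beta}\overline K_B\dd\theta\\
&+\bigl|D(\{|z|<1\})\bigr|+\int_{|z|<1}|z|^\beta\dd|D|+\sup_{|z|\ge1}|D(z)|.
\end{aligned}
\end{equation}
For a product kernel $B=r^\gamma\sfb(\theta)$, with or without cutoff, we use
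\[
\eb(\sfb):=\Bigl|2\pi\int_0^{\pi/2}\tau^2\sfb\sin\theta\dd\theta-4\Bigr|+\int_0^{\pi/2}\theta^{2+\beta}\sfb\sin\theta\dd\theta.
\]

\subsection{Solution Classes}

\begin{assumption}\label{wall}
The function $\iota:(0,T_*)\times\partial\Om\to[0,1]$ is measurable, $g,M\ge0$, and $\int_{n\cdot v<0}M|n\cdot v|\dd v\le1$. For every $N$, the functions $\la^Ng$ and $\la^NM$ of the incoming velocity are bounded in $C^\alpha$, uniformly in $(t,x)$.
\end{assumption}

\begin{definition}[Regular Landau solution]\label{regular}
A function $F\ge0$ is a regular Landau solution on $[0,T_*]$ if
\begin{enumerate}
\item[(i)] $\la^NF\in C^\alpha([0,T_*]\times\overline\Om\times\R^3)$ for every $N$;
\item[(ii)] $F(t,x,\cdot)\not\equiv0$ for every $(t,x)\in[0,T_*]\times\overline\Om$;
\item[(iii)] $\nabla_vF\in L^2_{\rm loc}$ and $YF=Q(F,F)$ in distributions on $(0,T_*)\times\Om\times\R^3$, and \eqref{bc} holds.
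\end{enumerate}
\end{definition}

For a test function $\varphi$, put
\[
\cK_B\varphi(v,v_*):=\frac12\int_{\mathbb S^2}B\,\bigl(\varphi(v')+\varphi(v_*')-\varphi(v)-\varphi(v_*)\bigr)\dd\sigma,
\]
where the azimuthal integral is taken first.

\begin{definition}[Boltzmann solution]\label{weak}
A function $G\in L^\infty_k$ is a Boltzmann solution with data $(G_0,g)$ if it has a boundary value in $L^\infty_k$ that satisfies \eqref{bc} and, for every $\varphi\in C_c^\infty([0,T)\times\overline\Om\times\R^3)$,
\begin{equation}\label{green}
\int G_0\varphi(0)+\int G\,Y\varphi+\int G(v)G(v_*)\,\cK_B\varphi=\int_0^T\!\!\int_{\partial\Om\times\R^3}G\varphi\,(n\cdot v).
\end{equation}
\end{definition}

For admissible kernels with $\mb(B)<\infty$ and $k\ge8$, the collision term is a bounded function by Lemma~\ref{cutoff}. The equation then holds along almost every characteristic.

\subsection{Main Results}

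In both theorems, Assumption~\ref{wall} holds, $F$ is a regular Landau solution on $[0,T_*]$, and $k\ge8$.

\para{Coulomb interactions} The first result concerns the kernel \eqref{Debye}.

\begin{theorem}\label{coulomb}
Let $\gamma=-3$. There are $\Lambda_0,C>0$ such that, for $\Lambda\ge\Lambda_0$, the Boltzmann equation with kernel $B_\Lambda$ and data $(F(0),g)$ has exactly one solution $F_\Lambda\in L^\infty_k$ on $[0,T]$. It is nonnegative and has the following properties.
\begin{enumerate}
\item[(i)] \textbf{Error estimate.} We have
\[
\|F_\Lambda-F\|_k\le\frac{C}{\ln\Lambda}.
\]
\item[(ii)] \textbf{Optimality.} If $\{v:F(0,x_0,v)>0\}$ is a ball for some $x_0\in\Om$, then there is $c>0$ such that $\|F_\Lambda-F\|_k\ge c/\ln\Lambda$ for all large $\Lambda$.
\end{enumerate}
\end{theorem}

\para{General kernels} Theorem~\ref{coulomb}(i) is a case of the following estimate.

\begin{theorem}\label{general}
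Let $-3\le\gamma\le0$. There are $m_0,C>0$ such that the following holds for $0<m\le m_0$.
\begin{enumerate}
\item[(i)] \textbf{Admissible kernels.} Let $B$ be admissible and let $G_0,\widetilde g\ge0$ be measurable, with
\[
\mb(B)\le m,\qquad\|G_0-F(0)\|_k+\|\widetilde g-g\|_k\le m.
\]
There is exactly one Boltzmann solution $G\in L^\infty_k$ on $[0,T]$ with data $(G_0,\widetilde g)$. It is nonnegative, and
\begin{equation}\label{main}
\|G-F\|_k\le Cm.
\end{equation}
\item[(ii)] \textbf{Product kernels.} Let $B=r^\gamma\sfb(\theta)$ with $\eb(\sfb)\le m$, with or without angular cutoff. There is a nonnegative Boltzmann solution on $[0,T]$ with data $(F(0),g)$ that satisfies \eqref{main}.
\end{enumerate}
\end{theorem}

For normalized kernels supported in $\theta\le\epsilon$, part (ii) gives the rate $\epsilon^\beta$ for every $\beta<\alpha$. For the Rutherford kernel with the angular cutoff $\sn\ge\epsilon$, it gives the rate $1/|\ln\epsilon|$.

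\para{Solutions near a Maxwellian} Let $\mu$ be the standard Maxwellian, and let $\Om$ be connected and $C^3$. Ouyang and Wu \cite[Theorems~1.4 and~1.7]{OW} construct global nonnegative Landau solutions $F=\mu+\mu^{1/2}f$ with in-flow or isothermal diffuse reflection. The data for $f$ are $C^5$, their derivatives are $O(e^{-\alpha_0|v|^2})$ for a fixed $\alpha_0\in(0,\frac14)$, and they are small in the corresponding Gaussian supremum norm. They satisfy two compatibility conditions at $t=0$, and have zero mass in the diffuse case.

\begin{corollary}\label{near}
For these solutions, with $-3\le\gamma\le0$, Theorems~\ref{coulomb} and~\ref{general} apply for every $T>0$, with $\alpha=\frac16$. The hypothesis of Theorem~\ref{coulomb}(ii) holds for some in-flow solutions arbitrarily close to $\mu$.
\end{corollary}

\subsection{Background and Related Results}

\para{The approximation without a boundary} Degond--Lucquin-Desreux \cite{DL} and Desvillettes \cite{Des} studied the limit of the collision operator. Le Bihan--Winter \cite{LW} treated linearized operators for short-range potentials. For spatially homogeneous solutions, Villani \cite{Vil} proved convergence of weak solutions, Godinho \cite{God} obtained Wasserstein rates, and He--Yang \cite{HY} obtained the logarithmic rate locally in time.

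For the inhomogeneous problem, Alexandre--Villani \cite{AV} proved that subsequences of renormalized solutions converge to renormalized Landau solutions with defect measure. The closest quantitative results concern small perturbations of a Maxwellian on the torus. He--Zhou \cite{HZ} proved the rate $1/|\ln\epsilon|$ uniformly in time for the Rutherford kernel with angular cutoff, for data with seven Sobolev derivatives. Duan--He--Yang--Zhou \cite{DHYZ} treated the grazing limit of non-cutoff kernels.

\para{Bounded domains} Each equation has its own boundary theory. For the Boltzmann equation we refer to \cite{Guo,Mis10}. For the Landau equation near a Maxwellian, specular reflection was treated in \cite{GHJO}, Maxwell reflection in \cite{CM}, and in-flow and diffuse reflection in \cite{KS,OW}. Kim--Seo \cite{KS} allow non-isothermal walls.

High Sobolev norms cannot be expected to control either equation near a wall. Cutoff Boltzmann solutions can develop discontinuities \cite{Kim}. Solutions of kinetic Fokker--Planck equations are H\"older continuous up to the boundary \cite{Sil22}, but for in-flow and diffuse reflection the kinetic exponent $\frac12$ is sharp \cite{KW}.

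\para{Maximum principles} We use the decomposition of $Q_B$ into a jump operator and a convolution term \cite{ADVW,Sil16}, polynomial barriers as in \cite{IMS,GHS}, and the $L^1$ proof of comparison from \cite{GPV}. Henderson--Snelson--Tarfulea \cite{HST} proved uniqueness for the Landau equation in the whole space from a Schauder bound for $D_v^2F$ that is integrable at $t=0$. Our barrier extends this idea to the spatial boundary. The principle that monotone and consistent approximations converge is that of Barles--Souganidis \cite{BS}. A different barrier at the grazing set is used in \cite{KS} to prove boundary decay.

\para{Contributions of this paper} To our knowledge, Theorems~\ref{coulomb} and~\ref{general} are the first error estimates for the Landau approximation in a domain with boundary. Compared with \cite{HZ}, we also remove the smallness assumption, replace Sobolev regularity by an arbitrary H\"older exponent, and allow the truncation in impact parameter, whose cutoff angle depends on the relative speed. The Boltzmann solutions are constructed on the whole interval $[0,T]$, so only the Landau solution is assumed to exist. Our constants depend on $T$, and we do not prove an estimate uniform in time. In Theorem~\ref{general}(ii) we make no uniqueness claim.

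\subsection{Strategy of the Proof}

Formally, the difference $u=G-F$ satisfies
\[
Yu-Q_B(G,u)=Q_B(u,F)+(Q_B-Q)(F,F).
\]
The left side obeys a comparison principle. Section~\ref{s:coll} will bound the right side pointwise by $|u|_k+m$ times $2+\beta$ velocity derivatives of $F$.

\para{The singular source} Let $d$ be the distance to the wall and $\xi$ the inward normal velocity. The largest interior kinetic cylinder at a point has radius comparable to $V^{-1/2}$, where
\[
V\simeq\frac1t+\frac1{d^{2/3}}+\frac{|\xi|}d.
\]
In Section~\ref{s:reg}, interior Schauder estimates will bound the required derivatives by $V^{1-6p}$ for some $p>0$. No boundary Schauder estimate is needed.

\para{The barrier} In Section~\ref{s:bar} we will construct a \emph{bounded} supersolution whose residual dominates $V^{1-p}$. It has three parts, one for each term of $V$. The part at the grazing set is a time integral of Kolmogorov's Gaussian. Its boundary value is even in $\xi$, which allows specular reflection.

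\para{Small scales} The Boltzmann operator resembles a diffusion only above a velocity scale $\ell$, which is a power of $m$. We will truncate the barrier at this scale and mollify $F$ in the corresponding boundary layer. The resulting error is again $O(m)$. Section~\ref{s:lin} will solve the linear problem, and Section~\ref{s:ker} will compute $\mb$. Section~\ref{s:proof} will conclude by a contraction argument.

\section{The Collision Operators}\label{s:coll}

In Sections~\ref{s:coll}--\ref{s:lin}, $B$ is admissible, $\mb(B)\le m\le1$, and $k\ge7$. We write $A:=a*F$.

\subsection{Representation and Large Jumps}

Write $Q_B(G,H)=Q_B^+(G,H)-\nu_GH$, where $\nu_G:=\bigl(\int B\dd\sigma\bigr)*G$. Let $\fint\dd e$ be the average over unit vectors $e\perp z$.

\begin{lemma}\label{carleman}
With $h:=\tau|z|e$, we have
\begin{equation}\label{gain}
Q_B^+(G,H)(v)=\int_{\R^3}\int_0^{\pi/2}\fint G(v-z)H(v+h)K_B(|z|,\theta)\dd e\dd\theta\dd z.
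\end{equation}
For $G=H=\langle\cdot\rangle^{-k}$, the part of this integral where $\langle v+h\rangle<\frac12\la$ is at most $Cm\la^{-k}$.
\end{lemma}

\begin{proof}
Write $v-v_*=r\omega$ and $\sigma=\omega\cos\theta+\omega'\sin\theta$, with $(\omega,\omega')$ orthonormal. Then
\begin{equation}\label{frame}
v-v_*'=r\cc(\cc\omega+\sn\omega'),\qquad v'-v=r\sn(-\sn\omega+\cc\omega').
\end{equation}
For fixed $\theta$, the rotated pair is again uniformly distributed among orthonormal pairs. The substitution $|z|=r\cc$ gives \eqref{gain}.

If $\langle v+h\rangle<\frac12\la$, then $|h|\ge\frac12\la$ and $|v+h|\le\frac12|v|$. Since $z\perp h$,
\[
|v-z|^2=|v|^2-2(v+h)\cdot z+|z|^2\ge\tfrac12|z|^2,\qquad|z|=\frac{|h|}\tau\ge\frac{\la}{2\tau}.
\]
Hence $\langle v-z\rangle^{-k}\lesssim\tau^k\la^{-k}$ and $K_B\lesssim\overline K_B$. For fixed $\theta$, the map $(z,e)\mapsto h$ sends $\dd z\fint\dd e$ to $\tau^{-3}\dd h$. The contribution is therefore at most $C\la^{-k}\int\tau^{k-3}\overline K_B\dd\theta\le Cm\la^{-k}$.
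\end{proof}

\begin{lemma}\label{cutoff}
For $k\ge8$, we have $|Q_B^+(G,H)|_{k-1}+|\nu_GH|_{k-1}\le C_B|G|_{k-1}|H|_k$.
\end{lemma}

\begin{proof}
Admissibility gives $|\nu_G|\le C_B\la|G|_{k-1}$. It also gives
\[
\int K_B(r,\theta)\dd\theta\le2^{3/2}\int B(\sqrt2r,\theta)\dd\sigma,
\]
which bounds the part of \eqref{gain} where $\langle v+h\rangle\ge\frac12\la$ in the same way. For the other part, apply Lemma~\ref{carleman} with $k-1$.
\end{proof}

\subsection{Consistency and Ellipticity}

For $H$ twice differentiable at $v$, put
\begin{gather*}
\mathcal E_hH(v):=H(v+h)+H(v-h)-2H(v)-h\cdot D_v^2H(v)h,\\
[H]_v:=\sup_{0<|h|\le\la/2}\frac{|\mathcal E_hH(v)|}{|h|^{2+\beta}}.
\end{gather*}

\begin{proposition}[Consistency]\label{consist}
Fix $(t,x)$ and suppose that $|G-F|_k\le\delta\le1$. Then
\[
\bigl|Q_B(G,H)-Q(F,H)\bigr|(v)\lesssim(m+\delta)\bigl(\la^2|D_v^2H(v)|+\la^{-k}|H|_k\bigr)+m\la^{2+\beta}[H]_v.
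\]
\end{proposition}

\begin{proof}
The average in \eqref{gain} is invariant under $e\mapsto-e$, and $\fint e\otimes e\dd e=\frac12\Pi(z)$. With $a_B(z):=\frac14\Psi_B(|z|)|z|^2\Pi(z)$, it follows that
\begin{equation}\label{split}
Q_B(G,H)=(a_B*G):D_v^2H+(S_B*G)H+\frac12\iint\fint G(v-z)\,\mathcal E_hH\,K_B\dd e\dd\theta\dd z.
\end{equation}

\step{The local terms} By \eqref{m}, $|a_B-a|\lesssim m(|z|^2+|z|^{-2})$, so $|a_B*G-A|\lesssim(m+\delta)\la^2$. The function $S_B\ge0$ has bounded integral on $\{|z|<1\}$ and is bounded outside. Hence $|S_B*(G-F)|\lesssim\delta$. On $\{|z|<1\}$, write $F(v-z)=F(v)+O(|z|^\beta)$. The last three terms of \eqref{m} then give $|(S_B-S_0)*F|\lesssim m$.

\step{The remainder} Put $\mathcal N:=\la^2|D_v^2H(v)|+\la^{2+\beta}[H]_v+\la^{-k}|H|_k$. For $|h|>\frac12\la$, estimate the four terms of $\mathcal E_hH$ separately. For every $h$ we obtain
\[
|\mathcal E_hH(v)|\lesssim\mathcal N\frac{|h|^{2+\beta}}{\la^{2+\beta}}+|H|_k\sum_\pm\langle v\pm h\rangle^{-k}\one_{\{\langle v\pm h\rangle<\la/2\}}.
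\]
The first term contributes to \eqref{split} at most
\[
Cm\mathcal N\la^{-2-\beta}\int\langle v-z\rangle^{-k}|z|^{2+\beta}(1+|z|^{-4})\dd z\lesssim m\mathcal N.
\]
By Lemma~\ref{carleman}, the second contributes at most $Cm|H|_k\la^{-k}$.
\end{proof}

We also need the standard anisotropic bounds for $A$.

\begin{lemma}\label{elliptic}
For every unit vector $\zeta$,
\[
\zeta\cdot\bigl(a*\langle\cdot\rangle^{-7}\bigr)\zeta\lesssim\la^\gamma\bigl(1+|v\times\zeta|^2\bigr)\lesssim\zeta\cdot A\zeta.
\]
In particular, $\la^{-3}\lesssim\zeta\cdot A\zeta\lesssim\la^2$.
\end{lemma}

\begin{proof}
We have $\zeta\cdot a(v-w)\zeta=|v-w|^\gamma|(v-w)\times\zeta|^2$. For $|v-w|\ge\frac12\la$, this is at most $C\la^\gamma(|v\times\zeta|^2+|w|^2)$. The complementary region contributes $O(\la^{\gamma-2})$. This proves the first inequality.

By continuity and compactness, $F(t,x,\cdot)\ge c$ on a ball of fixed radius $r_0$ whose center $w_0(t,x)$ is bounded. On this ball $|v-w|^\gamma\gtrsim\la^\gamma$. The mean of $|(v-w)\times\zeta|^2$ there is $|(v-w_0)\times\zeta|^2+\frac25r_0^2\gtrsim1+|v\times\zeta|^2$.
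\end{proof}

\section{Regularization of the Landau Solution}\label{s:reg}

Define $p$ and $\ell\in(0,1]$ by
\begin{equation}\label{scale}
p:=\frac{\alpha-\beta}{12},\qquad m=\ell^{\beta+6p}=\ell^{\alpha-6p}.
\end{equation}
Choose $d\in C^2(\R^3)$, bounded with its derivatives, equal near $\partial\Om$ to the signed distance, and such that $\Om=\{d>0\}$. Set $\xi:=v\cdot\nabla d$. Then $Yd=\xi$, $|Y\xi|\lesssim\la^2$, and $\xi=-n\cdot v>0$ on $\Sigma_-$. On $[0,T]\times\overline\Om\times\R^3$ put
\[
t_\ell:=t+\ell^2,\qquad d_\ell:=d+\ell^3,\qquad\rho:=(d_\ell^2+\xi^6)^{1/6},\qquad V:=\frac1{t_\ell}+\frac\rho{d_\ell}.
\]
We will use the elementary bounds
\begin{equation}\label{V}
\ell\le d_\ell^{1/3}\le\rho\lesssim\la,\qquad V\ge d_\ell^{-2/3}\ge\rho^{-2},\qquad1\lesssim V\lesssim\la\ell^{-3}.
\end{equation}

\subsection{Interior Estimates}

Let $\mathcal Q_R:=\{(s,y,w):|s|<R^2,\ |y|<R^3,\ |w|<R\}$. We use the kinetic Schauder estimate \cite[Lemma~2.23]{ROW}, in the form given for weak solutions in \cite[Proposition~5.4(ii)]{OW}. Suppose that $U$ is bounded, $\nabla_wU\in L^2_{\rm loc}$, and
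\[
(\partial_s+w\cdot\nabla_y)U=\widehat A:D_w^2U+\widehat S\quad\text{in }\mathcal Q_2,
\]
where $\widehat A$ has eigenvalues in $[\frac12,2]$ and $[\widehat A]_{C^\beta}+\|\nabla_w\widehat A\|_{L^\infty}\le1$. Then $D_w^2U$ and $(\partial_s+w\cdot\nabla_y)U$ are continuous in $\mathcal Q_1$, and
\begin{equation}\label{schauder}
|D_w^2U(0)|+\sup_{0<|w|<1}\frac{|\mathcal E_wU(0)|}{|w|^{2+\beta}}\lesssim\|U\|_{L^\infty(\mathcal Q_2)}+\|\widehat S\|_{C^\beta(\mathcal Q_2)}.
\end{equation}
The cited statements use kinetic H\"older norms, which the Euclidean ones dominate on $\mathcal Q_2$.

\begin{lemma}\label{interior}
For every $N$, at all points with $\ell^2\le t\le T$ and $d\ge\ell^3$,
\[
|D_v^2F|+[F]_v\lesssim\la^{-N}V^{1-6p}.
\]
\end{lemma}

\begin{proof}
Fix such a point $Z_0=(t_0,x_0,v_0)$. Put $\mathsf T:=A(Z_0)^{1/2}$ and $\varepsilon:=c_0\langle v_0\rangle^{-N_0}V(Z_0)^{-1/2}$, where $N_0:=1+5/\alpha$ and $c_0$ is small. Consider the change of variables
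\[
t=t_0+\varepsilon^2s,\qquad x=x_0+\varepsilon^2sv_0+\varepsilon^3\mathsf Ty,\qquad v=v_0+\varepsilon\mathsf Tw.
\]

\step{The cylinder} At $Z_0$ we have $V^{-1}\le t_\ell\le2t_0$ and $V^{-1}|\xi|+V^{-3/2}\le2d_\ell\le4d(x_0)$. On the image of $\mathcal Q_2$, Taylor's formula gives
\[
|d(x)-d(x_0)|\lesssim\varepsilon^2|\xi(Z_0)|+\varepsilon^3\langle v_0\rangle+\varepsilon^4\langle v_0\rangle^2\lesssim c_0^2\,d(x_0).
\]
For small $c_0$, this image lies in $(0,T_*)\times\Om\times\{|v-v_0|\le1\}$.

\step{The equation} In the new variables, $U:=F-F(Z_0)$ solves the equation above with $\widehat A=\mathsf T^{-1}A\mathsf T^{-1}$ and $\widehat S=\varepsilon^2(S_0*F)F$. On the image, $\|A\|_{C^\alpha}+|\nabla_vA|\lesssim\langle v_0\rangle^2$. By Lemma~\ref{elliptic}, $|\mathsf T^{-1}|^2\lesssim\langle v_0\rangle^3$, and the change of variables has Lipschitz constant $O(\varepsilon\langle v_0\rangle)$. Hence
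\[
[\widehat A]_{C^\alpha}+\|\nabla_w\widehat A\|_{L^\infty}\lesssim\langle v_0\rangle^5(\varepsilon\langle v_0\rangle)^\alpha\lesssim c_0^\alpha.
\]
Since $\widehat A(0)$ is the identity, \eqref{schauder} applies for small $c_0$. By Definition~\ref{regular}(i), its right side is $O(\varepsilon^\alpha\langle v_0\rangle^{-N'})$ for every $N'$.

\step{The original variables} Let $h=\varepsilon\mathsf Tw$ and $|h|\le\frac12\langle v_0\rangle$. We claim that
\[
|\mathcal E_hF(Z_0)|\lesssim\varepsilon^\alpha\langle v_0\rangle^{1-N'}|w|^{2+\beta}.
\]
For $|w|<1$ this is \eqref{schauder}. For $|w|\ge1$, use the H\"older bound of $F$ and the bound for $D_w^2U(0)$. Now $|w|\lesssim\langle v_0\rangle^{3/2}|h|/\varepsilon$. Therefore $|D_v^2F|+[F]_{v_0}\lesssim\langle v_0\rangle^{7-N'}\varepsilon^{\alpha-\beta-2}$ at $Z_0$. Since $\alpha-\beta=12p$, a large $N'$ gives the result.
\end{proof}

\subsection{The Approximate Solution}

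Extend $F$ to a neighborhood of $[0,T_*]\times\overline\Om$ by composing it with the nearest-point projection in $(t,x)$. For small $\ell$, let $F_\ell\ge0$ be its mollification in $\R^7$ at scale $\ell$. For every $N$ and $j\ge1$,
\begin{equation}\label{moll}
|F_\ell-F|\lesssim\ell^\alpha\la^{-N},\qquad|D^jF_\ell|\lesssim\ell^{\alpha-j}\la^{-N}.
\end{equation}
Let $\chi_0:\R\to[0,1]$ be smooth, zero on $(-\infty,1]$ and one on $[2,\infty)$. Define
\[
\chi:=\chi_0(t/\ell^2)\chi_0(d/\ell^3),\qquad\tF:=\chi F+(1-\chi)F_\ell\ge0.
\]

\begin{proposition}\label{approx}
For every $N$, we have $\|\tF-F\|_N\lesssim m$ and the following estimates.
\begin{enumerate}
\item[(i)] At every $(t,x)$ where $|G-F|_k\le\delta\le1$,
\[
|Y\tF-Q_B(G,\tF)|\lesssim(m+\delta)\bigl(\la^{-N}V^{1-2p}+\la^{-k}\bigr).
\]
\item[(ii)] On $\Sigma_-$,
\[
|\tF-\cR\tF-\iota g|\lesssim\ell^\alpha\la^{-N}\bigl(\iota+\min\{1,\xi/\ell\}\bigr).
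\]
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{moll} and $\ell^\alpha\le m$.

\step{Proof of (i)} Where $\chi\ne1$, we have $V\gtrsim\ell^{-2}$. There \eqref{moll} gives
\[
|D_v^2F_\ell|+[F_\ell]_v\lesssim\la^{-N}\ell^{\alpha-\beta-2}\lesssim\la^{-N}V^{1-6p}.
\]
Where $\chi\ne0$, Lemma~\ref{interior} gives the same bound for $F$. Since $\chi$ does not depend on $v$, the bound holds everywhere for $\tF$. As $N$ is arbitrary, Proposition~\ref{consist} bounds $Q_B(G,\tF)-Q(F,\tF)$ as claimed. Next,
\[
Y\tF-Q(F,\tF)=(Y\chi)(F-F_\ell)+(1-\chi)\bigl(YF_\ell-Q(F,F_\ell)\bigr).
\]
We have $|Y\chi|\lesssim V$, so both terms are $O(\la^{-N-1}\ell^\alpha V)$. By \eqref{V} and \eqref{scale},
\[
\ell^\alpha V\lesssim\la\ell^{\alpha-6p}V^{1-2p}=\la mV^{1-2p}.
\]

\step{Proof of (ii)} On the boundary, $\tF=F_\ell$. For $\xi\ge\ell$, subtract the boundary condition for $F$ and use \eqref{moll}. For $0<\xi<\ell$, put $b:=g+Mj(F)$ and write the defect as
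\[
(1-\iota)\bigl(F_\ell(v)-F_\ell(R_xv)\bigr)+\iota\bigl(F_\ell(v)-b(v)\bigr)-\iota Mj(F_\ell-F).
\]
The first term is $O(\ell^{\alpha-1}\xi\la^{-N})$ and the third is $O(\iota\ell^\alpha\la^{-N})$. Suppose that $\iota(t,x)>0$. Letting the normal velocity tend to zero in \eqref{bc} shows that $F=b$ at the tangential velocity $v+\xi n$. Both functions are H\"older continuous in $v$ with every weight. The second term is therefore $O(\iota\ell^\alpha\la^{-N})$.
\end{proof}

\section{The Barrier}\label{s:bar}

We will first construct a barrier for $\cP:=Y-A:D_v^2$, and then pass to the Boltzmann operator. In this section, exponents denoted by $C$ are independent of $\ell$.

\subsection{The Singular Part}

\begin{lemma}\label{phi}
There is a $C^1$ function $\phi$ on $[0,T]\times\overline\Om\times\R^3$, smooth in $v$, such that
\begin{gather}
|\phi|\lesssim1,\qquad|D_v^j\phi|\lesssim\la^C\rho^{2p-j}\quad(1\le j\le3),\label{phi1}\\
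\cP\phi\ge c\la^{-7}V^{1-p}-C\la^C\rho^{2p-1},\label{phi2}\\
\phi(t,x,v)-\phi(t,x,R_xv)\ge c\,\ell^{3p}\la^{-8}\min\{1,\xi/\ell\}\quad\text{on }\Sigma_-.\label{phi3}
\end{gather}
\end{lemma}

\begin{proof}
We call a term \emph{negligible} if it is $O(\la^C\rho^{2p-1})$. By \eqref{V}, this includes every term of size $\la^C\rho^q$ with $q\ge2p-1$.

\step{The model profile} For $s>0$ and $(y,\xi)\in\R^2$, put
\[
E_s(y,\xi):=\exp\Bigl(-\frac{\xi^2}s+\frac{3y\xi}{s^2}-\frac{3y^2}{s^3}\Bigr),\qquad\Phi(y,\xi):=\int_{\ell^2}^1s^{p-1}E_s(y,\xi)\dd s.
\]
Up to a constant, $s^{-2}E_s$ is Kolmogorov's fundamental solution. Direct differentiation gives $(\xi\partial_y-\partial_\xi^2)E_s=2E_s/s-\partial_sE_s$. Integrating by parts in $s$, we obtain
\[
(\xi\partial_y-\partial_\xi^2)\Phi=(1+p)\int_{\ell^2}^1s^{p-2}E_s\dd s+\ell^{2p-2}E_{\ell^2}-E_1.
\]
Let $\varrho:=\ell+|y|^{1/3}+|\xi|$. The quadratic form in $E_s$ is positive definite, and $E_s\ge c$ for $\varrho^2\le s\le2\varrho^2$. Considering separately $2\varrho^2\le1$ and $2\varrho^2>1$, we find
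\begin{equation}\label{Phi1}
(\xi\partial_y-\partial_\xi^2)\Phi\ge c\varrho^{2p-2}-C.
\end{equation}
Also $|\partial_y^i\partial_\xi^jE_s|\lesssim s^{-(3i+j)/2}\exp(-c\xi^2/s-cy^2/s^3)$. Since $2p<1$, this gives
\begin{equation}\label{Phi2}
0\le\Phi\le\frac1p,\qquad|\partial_y^i\partial_\xi^j\Phi|\lesssim\varrho^{2p-3i-j}\quad(i+j\ge1).
\end{equation}

\step{The grazing set} Fix a small $\ell_1>0$, independent of $\ell$, and set
\[
\sfa:=\nabla d\cdot(a*F_{\ell_1})\nabla d+d,\qquad\phi_1:=\Phi(\sfa d,\xi).
\]
Since $|\nabla d|^2+d\gtrsim1$, Lemma~\ref{elliptic} and \eqref{moll} give
\begin{equation}\label{sfa}
\la^{-3}\lesssim\sfa\lesssim\la^2,\qquad|\sfa-\nabla d\cdot A\nabla d|\le C\ell_1^\alpha\sfa+d,
\end{equation}
with constants independent of $\ell_1$. For fixed $\ell_1$, the function $Y\sfa$ and the velocity derivatives of $\sfa$ are $O(\la^3)$. At $y=\sfa d$ we have $\la^{-1}\rho\lesssim\varrho\lesssim\la\rho$.

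When a derivative falls on $\sfa$, the factor $d\le\rho^3$ compensates the loss $\varrho^{-3}$ in \eqref{Phi2}. Thus $\phi_1$ satisfies \eqref{phi1}, and the terms of $\cP\phi_1$ containing derivatives of $\sfa$ are negligible. So is $(Y\xi)\partial_\xi\Phi$. Up to negligible terms,
\[
\cP\phi_1=\sfa\,(\xi\partial_y-\partial_\xi^2)\Phi+(\sfa-\nabla d\cdot A\nabla d)\,\partial_\xi^2\Phi.
\]
The term $d\,\partial_\xi^2\Phi$ is negligible. By \eqref{Phi1}--\eqref{sfa}, we can fix $\ell_1$ so small that
\begin{equation}\label{P1}
\cP\phi_1\ge\frac c2\sfa\varrho^{2p-2}-C\la^C\rho^{2p-1}\ge c'\la^{-5}\rho^{2p-2}-C\la^C\rho^{2p-1}.
\end{equation}

\step{The nongrazing boundary} Set $\phi_2:=d_\ell^{\,p}\,\xi\rho^{-1-p}$. Using $d_\ell\le\rho^3$, we obtain $|\phi_2|\lesssim1$ and $|D_v^j\phi_2|\lesssim\rho^{2p-j}$. As a function of $(d_\ell,\xi)$, $\rho$ satisfies $|\partial_{d_\ell}\rho|\le\rho^{-2}$. Consequently,
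\begin{equation}\label{P2}
\cP\phi_2\ge p\,d_\ell^{\,p-1}\xi^2\rho^{-1-p}-C\la^2\rho^{2p-2}-C\la^2\rho^{2p-1}.
\end{equation}

\step{The sum} Define
\[
\phi:=t_\ell^p+\phi_1+\kappa\la^{-7}\phi_2.
\]
Terms with derivatives of $\la^{-7}$ are negligible. For a small fixed $\kappa>0$, the positive term of \eqref{P1} absorbs the second term of \eqref{P2}. Considering separately $|\xi|^3\ge d_\ell$ and $|\xi|^3<d_\ell$, we see that
\[
V^{1-p}\lesssim t_\ell^{p-1}+\rho^{2p-2}+d_\ell^{\,p-1}\xi^2\rho^{-1-p}.
\]
Since $\cP t_\ell^p=pt_\ell^{p-1}$, this proves \eqref{phi2}.

On $\partial\Om$, the function $\phi_1=\Phi(0,\xi)$ is even in $\xi$, and $\phi_2=\ell^{3p}\xi\rho^{-1-p}$ is odd. For $\xi>0$ we have $\xi/\rho\gtrsim\min\{1,\xi/\ell\}$ and $\rho^{-p}\gtrsim\la^{-1}$. This proves \eqref{phi3}.
\end{proof}

\subsection{The Barrier for the Boltzmann Operator}

\begin{proposition}\label{barrier}
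There are $q\ge k$, independent of $m$, and a $C^1$ function $W$ with the following properties.
\begin{enumerate}
\item[(i)] $c\la^{-k}\le W\le C\la^{-k}$.
\item[(ii)] At every $(t,x)$ where $|G-F|_k\le\ell^{2p}$,
\[
YW-Q_B(G,W)\ge c\la^{-q}V^{1-p}-C\la^{-k}.
\]
\item[(iii)] On $\Sigma_-$,
\[
W-\cR W\ge c\,\iota\la^{-k}+c\,\ell^{3p}\la^{-q}\min\{1,\xi/\ell\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\step{The singular part} Put $\psi:=\la^{-q_0}\phi$, with $q_0\ge k$ to be chosen. The exponents $C$ in this step do not depend on $q_0$. By \eqref{phi1},
\[
|D_v^2\psi|\lesssim\la^{C-q_0}\rho^{2p-2},\qquad[\psi]_v\lesssim\la^{C-q_0}\rho^{-2-\beta}.
\]
For the second bound, recall that $\rho$ is Lipschitz in $v$. If $|h|\le c\rho$, use Taylor's formula with three derivatives. If $|h|>c\rho$, use $|\phi|\lesssim1$ and the first bound.

Since $\rho\ge\ell$, \eqref{scale} gives $m\le\rho^{\beta+6p}$ and $m+\ell^{2p}\le2\rho^{2p}$. Proposition~\ref{consist} therefore yields
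\[
|Q_B(G,\psi)-Q(F,\psi)|\lesssim\la^{C-q_0}\rho^{4p-2}+\la^{-k}.
\]
Derivatives of $\la^{-q_0}$ add only negligible terms to \eqref{phi2}, and $S_0*F$ is bounded. Using $\rho^{2p-1}\lesssim\la\rho^{4p-2}\le\la V^{1-2p}$, we obtain
\[
Y\psi-Q_B(G,\psi)\ge\la^{-q_0}\bigl(c\la^{-7}V^{1-p}-C\la^{C_0}V^{1-2p}\bigr)-C\la^{-k},
\]
with $C_0$ independent of $q_0$. Put $C_1:=C_0+(C_0+7)/p$. According as $V^p$ is larger or smaller than a large multiple of $\la^{C_0+7}$, we have
\[
C\la^{C_0}V^{1-2p}\le\frac c2\la^{-7}V^{1-p}+C'\la^{C_1}.
\]
Choose $q_0:=k+C_1$ and $q:=q_0+8$. Then $\psi$ satisfies the inequality in (ii).

\step{The regular part} Fix $\eta\in(0,\frac14)$, to be chosen, and set
\[
W_0:=\la^{-k}\Bigl(1-(1-\eta)\,\chi_0(-2\xi/\eta)\bigl(1-\chi_0(\eta|v|)\bigr)\Bigr).
\]
Then $\eta\la^{-k}\le W_0\le\la^{-k}$, and $W_0=\la^{-k}$ on $\Sigma_-$ and for $|v|\ge2/\eta$. By Proposition~\ref{consist}, $|YW_0|+|Q_B(G,W_0)|\le C_\eta\la^{-k}$. Moreover, $W_0=\eta\la^{-k}$ where $\xi\le-\eta$ and $|v|\le1/\eta$. Hence $j(W_0)\le C\eta$.

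\step{The boundary inequality} Define $W:=W_0+\kappa_0\psi$, where $\kappa_0>0$ is so small that $\kappa_0|\phi|\le\eta/2$. Then (i) and (ii) hold, and $j(W)\le C\eta$. Since $M\lesssim\la^{-k}$, we can fix $\eta$ so that $W-Mj(W)\ge\frac12\la^{-k}$ on $\Sigma_-$. Finally,
\[
W-\cR W=(1-\iota)\bigl(W(v)-W(R_xv)\bigr)+\iota\bigl(W-Mj(W)\bigr).
\]
We have $W_0(v)\ge W_0(R_xv)$ on $\Sigma_-$, so \eqref{phi3} gives (iii).
\end{proof}

\section{The Linear Boltzmann Equation}\label{s:lin}

We use the classical trace theory for free transport \cite{Bar,Mis00}. Suppose that $u$ and $Yu$ are bounded on bounded velocity sets. Then $u$ is Lipschitz along almost every characteristic, it has initial and boundary values that obey the same weighted bounds as $u$, and Green's formula holds. The same is true for $u^+:=\max\{u,0\}$, with $Yu^+=\one_{\{u>0\}}Yu$. The in-flow problem for $Y+\nu_G$ is solved by integration along characteristics.

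\begin{lemma}[Comparison]\label{comp}
Let $G,u\in L^\infty_7$ with $G\ge0$, and let $Yu$ be bounded on bounded velocity sets. If
\[
Yu\le Q_B(G,u),\qquad u(0)\le0,\qquad u\le\cR u\quad\text{on }\Sigma_-,
\]
then $u\le0$.
\end{lemma}

\begin{proof}
Since $Q_B^+(G,\cdot)$ and $\cR$ preserve positivity, $Yu^+\le Q_B(G,u^+)$, and $u^+\le\cR u^+$ on $\Sigma_-$. The pre-post collisional change of variables gives $\int Q_B^+(G,u^+)\dd v=\int\nu_Gu^+\dd v<\infty$. Assumption~\ref{wall} gives
\[
\int_{n\cdot v<0}\cR u^+|n\cdot v|\dd v\le j(u^+).
\]
Apply Green's formula with a velocity cutoff, and let the cutoff tend to one. We obtain $\iint u^+(t)\dd x\dd v\le0$.
\end{proof}

\begin{lemma}[Existence]\label{linear}
Let $G\ge0$ satisfy $\|G-F\|_k\le\ell^{2p}$, and let $G_0,\widetilde g\in L^\infty_k$ be nonnegative. The problem
\begin{equation}\label{lin}
YH=Q_B(G,H),\qquad H(0)=G_0,\qquad H=\cR H+\iota\widetilde g\quad\text{on }\Sigma_-
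\end{equation}
has exactly one solution $H\in L^\infty_k$, and $H\ge0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{barrier}, $\overline H:=Ke^{\lambda t}W$ is a supersolution of \eqref{lin} for large $K$ and $\lambda$. Starting from $H^0=0$, solve
\[
(Y+\nu_G)H^{i+1}=Q_B^+(G,H^i),\qquad H^{i+1}(0)=G_0,\qquad H^{i+1}|_{\Sigma_-}=\cR H^i+\iota\widetilde g.
\]
Integration along characteristics and induction give $0\le H^i\le H^{i+1}\le\overline H$, also for the boundary values. The monotone limit solves \eqref{lin}. Uniqueness follows from Lemma~\ref{comp}.
\end{proof}

\section{The Rutherford and Product Kernels}\label{s:ker}

\begin{lemma}\label{ruth}
For $\gamma=-3$ and $\Lambda\ge2$, the kernel $B_\Lambda$ is admissible and $\mb(B_\Lambda)\lesssim1/\ln\Lambda$.
\end{lemma}

\begin{proof}
Put $y:=\Lambda r^2$. Since $\sin\theta\dd\theta=4\tau\cc^4\dd\tau$ and $\cc^{-2}=1+\tau^2$,
\begin{align}
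2\pi B_\Lambda\sin\theta\dd\theta&=\frac4{r^3\ln\Lambda}\Bigl(\tau^{-3}\one_{\{y\tau\ge1\}}+\tau\one_{\{y\ge\tau\}}\Bigr)\dd\tau,\label{BL}\\
K_{B_\Lambda}\dd\theta&=\frac4{r^3\ln\Lambda}\Bigl(\tau^{-3}\one_{\{y\tau(1+\tau^2)\ge1\}}+\tau\one_{\{y(1+\tau^2)\ge\tau\}}\Bigr)\dd\tau.\label{KL}
\end{align}
The first formula gives $\int B_\Lambda\dd\sigma=2\Lambda^2r/\ln\Lambda$, and $r^3B_\Lambda$ is nondecreasing in $r$. The second gives $\int\tau^{2+\beta}\overline K_{B_\Lambda}\dd\theta\lesssim1/\ln\Lambda$ and
\[
\Psi_{B_\Lambda}(r)=\frac{4\bigl(\max\{\ln y,0\}+O(1)\bigr)}{r^3\ln\Lambda}=\frac4{r^3}+O\Bigl(\frac{1+|\ln r|}{r^3\ln\Lambda}\Bigr).
\]
This bounds the first two terms of \eqref{m}.

Subtracting \eqref{BL} from \eqref{KL} and integrating, we find $S_{B_\Lambda}=4\varsigma(y)/(r^3\ln\Lambda)$ for a function $\varsigma\ge0$. For $y<1$ we have $\varsigma(y)\lesssim y^2$. For $y\ge1$, let $\tau_0$ solve $\tau_0(1+\tau_0^2)=1/y$. Then
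\[
\varsigma(y)=\int_{\tau_0}^{1/y}\tau^{-3}\dd\tau=\frac{2+\tau_0^2}{2(1+\tau_0^2)^2}=1+O(y^{-2}).
\]
Therefore
\[
\int_{|z|<1}S_{B_\Lambda}\dd z=\frac{8\pi}{\ln\Lambda}\int_0^\Lambda\varsigma(y)\frac{\dd y}y=8\pi+O\Bigl(\frac1{\ln\Lambda}\Bigr).
\]
The last two terms of \eqref{m} are controlled by $S_{B_\Lambda}\lesssim r^{-3}/\ln\Lambda$.
\end{proof}

\begin{lemma}\label{product}
Let $\eb(\sfb)\le1$. The kernels $B_i:=r^\gamma\sfb(\theta)\one_{\{\theta\ge1/i\}}\one_{\{r\ge1/i\}}$ are admissible, and $\limsup_{i\to\infty}\mb(B_i)\lesssim\eb(\sfb)$.
\end{lemma}

\begin{proof}
Admissibility follows from $\gamma\ge-3$ and the two truncations. Put $\dd\pi_i:=2\pi\sfb\one_{\{\theta\ge1/i\}}\sin\theta\dd\theta$. Let $\epsilon_i$ denote any quantity that is $O(\eb(\sfb))+o(1)$ as $i\to\infty$. Then $\int\tau^2\dd\pi_i=4+\epsilon_i$, $\int\tau^{2+\beta}\dd\pi_i=\epsilon_i$, and
\[
K_{B_i}\dd\theta=r^\gamma\cc^{-3-\gamma}\one_{\{r\ge\cc/i\}}\dd\pi_i,\qquad\cc^{-3-\gamma}=1+\frac{\gamma+3}2\tau^2+O(\tau^4).
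\]
For $r\ge1/i$ we get $\Psi_{B_i}=(4+\epsilon_i)r^\gamma$. For $r<1/i$ we have $\Psi_{B_i}\lesssim r^\gamma\le r^{-4}/i$. This bounds the first two terms of \eqref{m}.

If $\gamma>-3$, then $S_{B_i}=(2(\gamma+3)+\epsilon_i)r^\gamma$ for $r\ge1/i$, and both $S_{B_i}$ and $S_0$ have mass $o(1)$ on $\{r<1/i\}$. If $\gamma=-3$, then $S_{B_i}$ is supported in $\{r\le1/i\}$ and has mass $4\pi\int\ln(1/\cc)\dd\pi_i=8\pi+\epsilon_i$. In both cases the remaining terms of \eqref{m} are $\epsilon_i$.
\end{proof}

\section{Proof of the Main Results}\label{s:proof}

\subsection{Proof of Theorem~\ref{general}}

\begin{proof}[Proof of part (i)]
\step{An invariant set} Take $W$ and $q$ from Proposition~\ref{barrier}. For $K,\lambda\ge1$, to be chosen independently of $m$, set
\[
\overline u:=Kme^{\lambda t}W,\qquad\mathscr B:=\{G\ge0:|G-\tF|\le\overline u\}.
\]
This set contains $\tF$. Every $G\in\mathscr B$ satisfies
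\begin{equation}\label{ball}
|G-F|_k\le CKme^{\lambda t}.
\end{equation}
Once $K$ and $\lambda$ are fixed, we will take $m_0$ so small that the right side is at most $\ell^{2p}$. This is possible by \eqref{scale}. Lemma~\ref{linear} then defines the solution $\mathcal TG\ge0$ of \eqref{lin}.

Put $u:=\mathcal TG-\tF$. Proposition~\ref{approx}(i), with $N=q$, and Proposition~\ref{barrier} give
\begin{align*}
|Yu-Q_B(G,u)|&\le C_2Kme^{\lambda t}\bigl(\la^{-q}V^{1-2p}+\la^{-k}\bigr),\\
Y\overline u-Q_B(G,\overline u)&\ge Kme^{\lambda t}\bigl(c\la^{-q}V^{1-p}+(c\lambda-C)\la^{-k}\bigr),
\end{align*}
with constants independent of $K$ and $\lambda$. Since $C_2V^{1-2p}\le cV^{1-p}+C$ and $q\ge k$, we can fix $\lambda$ so that the second right side dominates the first.

At $t=0$, we have $|u|\lesssim m\la^{-k}$. On $\Sigma_-$, Proposition~\ref{approx}(ii) gives
\[
|u-\cR u|\lesssim m\,\iota\la^{-k}+\ell^\alpha\la^{-q}\min\{1,\xi/\ell\}.
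\]
Since $\ell^\alpha\le m\ell^{3p}$, Proposition~\ref{barrier}(i) and (iii) allow us to fix $K$ so that $|u(0)|\le\overline u(0)$ and $|u-\cR u|\le\overline u-\cR\overline u$. Lemma~\ref{comp}, applied to $\pm u-\overline u$, shows that $\mathcal T$ maps $\mathscr B$ into itself.

\step{Contraction} Let $G_1\in\mathscr B$. Suppose that $u\in L^\infty_k$ satisfies
\begin{equation}\label{diff}
Yu-Q_B(G_1,u)=Q_B(u_1,H),\qquad u(0)=0,\qquad u=\cR u\quad\text{on }\Sigma_-,
\end{equation}
with $u_1,H\in L^\infty_k$. Let $W'$ be the barrier of Proposition~\ref{barrier} for the weight $k-1\ge7$. Then
\[
\bigl(Y-Q_B(G_1,\cdot)\bigr)(e^{\lambda't}W')\ge(c\lambda'-C)e^{\lambda't}\la^{1-k}.
\]
For large $\lambda'$, Lemmas~\ref{cutoff} and~\ref{comp} give
\begin{equation}\label{contr}
\|e^{-\lambda't}u\|_{k-1}\le\frac{C_B\|H\|_k}{c\lambda'-C}\,\|e^{-\lambda't}u_1\|_{k-1}.
\end{equation}
For $G_2\in\mathscr B$, the function $u=\mathcal TG_1-\mathcal TG_2$ solves \eqref{diff} with $u_1=G_1-G_2$ and $H=\mathcal TG_2$. The set $\mathscr B$ is bounded in $L^\infty_k$ and complete for the norm in \eqref{contr}. Choosing $\lambda'$ large, depending on $B$, makes $\mathcal T$ a contraction. Its fixed point $G$ is a nonnegative Boltzmann solution. Estimate \eqref{main} follows from \eqref{ball}, which does not involve $\lambda'$.

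\step{Uniqueness} Let $G'\in L^\infty_k$ be any solution with the same data. Then $u=u_1=G-G'$ solves \eqref{diff} with $G_1=G$ and $H=G'$. For large $\lambda'$, \eqref{contr} gives $G'=G$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Decrease $m_0$ if necessary. By Lemma~\ref{product} and part (i), for large $i$ the kernel $B_i$ has a solution $G_i\ge0$ with $\|G_i-F\|_k\lesssim m$. Along a subsequence, $G_i$ and its boundary values converge weakly-$*$ in $L^\infty_k$. The limit $G$ is nonnegative and satisfies \eqref{main}. The linear condition \eqref{bc} passes to the limit.

By \eqref{frame}, the azimuthal average of $\varphi(v')+\varphi(v_*')-\varphi(v)-\varphi(v_*)$ is $O(\sn^2r^2\|D_v^2\varphi\|_{L^\infty})$. Hence
\begin{equation}\label{Kb}
|\cK_{B_i}\varphi|\lesssim r^{\gamma+2}\|D_v^2\varphi\|_{L^\infty},\qquad\cK_{B_i}\varphi\to\cK_B\varphi\quad\text{for }v\ne v_*.
\end{equation}
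In particular, $YG_i$ is bounded in $L^2_{t,x}H_v^{-4}$. The averaging lemma \cite{DLM} states that, under this bound and an $L^2$ bound on $G_i$, the averages $\int G_i\varphi\dd v$ with $\varphi\in C_c^\infty(\R^3)$ are relatively compact in $L^2_{\rm loc}$. Testing against tensor products shows that $G_i(v)G_i(v_*)\to G(v)G(v_*)$ weakly-$*$, with a uniform bound $C\la^{-k}\langle v_*\rangle^{-k}$. Together with \eqref{Kb} and dominated convergence, this passes \eqref{green} to the limit.
\end{proof}

\subsection{Proof of Theorem~\ref{coulomb} and Corollary~\ref{near}}

\begin{proof}[Proof of Theorem~\ref{coulomb}]
Existence, uniqueness and part (i) follow from Lemma~\ref{ruth} and Theorem~\ref{general}(i). We will prove part (ii).

\step{The weak forms} For $\varphi\in C_c^\infty(\R^3)$ and $v-v_*=r\omega$, put
\[
\mathcal L\varphi:=\tfrac14r^2\Pi(\omega):\bigl(D^2\varphi(v)+D^2\varphi(v_*)\bigr)-r\omega\cdot\bigl(\nabla\varphi(v)-\nabla\varphi(v_*)\bigr).
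\]
Then $|\mathcal L\varphi|\lesssim r^2$. Integration by parts in \eqref{Q} gives $\int Q(F,F)\varphi\dd v=\iint F(v)F(v_*)\cK\varphi$, where $\cK\varphi:=2r^{-3}\mathcal L\varphi$. By \eqref{frame} and Taylor's formula, the azimuthal average in $\cK_B\varphi$ equals $\sn^2\mathcal L\varphi+O(\sn^3(r^2+r^3))$. By \eqref{BL},
\[
\int B_\Lambda\sn^2\dd\sigma=\frac4{r^3}+O\Bigl(\frac{1+|\ln r|}{r^3\ln\Lambda}\Bigr),\qquad\int B_\Lambda\sn^3\dd\sigma\lesssim\frac1{r^3\ln\Lambda}.
\]
Thus $|\cK_{B_\Lambda}\varphi|+\ln\Lambda\,|\cK_{B_\Lambda}\varphi-\cK\varphi|\lesssim1+r^{-2}$. Consequently the functions
\[
\Theta_\Lambda(t,x):=\ln\Lambda\iint F(v)F(v_*)\bigl(\cK_{B_\Lambda}\varphi-\cK\varphi\bigr)\dd v\dd v_*
\]
are equicontinuous on $[0,T]\times\overline\Om$.

\step{Collisions that leave the support} Let $\{F(0,x_0,\cdot)>0\}=\{|v-v_0|<R\}$. Choose $\varphi\ge0$, supported in $\{|v-v_0|>R\}$ and positive on $\{1.1R\le|v-v_0|\le1.5R\}$. For $v,v_*$ in the ball, $\cK\varphi=0$ and the integrand of $\cK_{B_\Lambda}\varphi$ is nonnegative.

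Take $v$ near $v_0+0.9Re_1$, $v_*$ near $v_0+0.9Re_2$, and $\sigma$ near $(e_1+e_2)/\sqrt2$ with $\theta<\frac\pi2$. Then $|v'-v_0|$ is close to $0.9\sqrt2R$, so $\varphi(v')>0$. On this set $B_\Lambda\gtrsim1/\ln\Lambda$ for large $\Lambda$. Hence $\Theta_\Lambda(0,x_0)\ge2c>0$. By equicontinuity, $\Theta_\Lambda\ge c$ in a fixed neighborhood of $(0,x_0)$.

\step{The lower bound} Let $0\le\psi\in C_c^\infty((0,T)\times\Om)$ be nonzero and supported in that neighborhood. Subtracting the two equations tested with $\psi\varphi$ gives
\[
\frac1{\ln\Lambda}\int\psi\Theta_\Lambda=-\int(F_\Lambda-F)Y(\psi\varphi)-\int\psi\bigl(F_\Lambda(v)F_\Lambda(v_*)-F(v)F(v_*)\bigr)\cK_{B_\Lambda}\varphi.
\]
The left side is at least $c'/\ln\Lambda$. The right side is at most $C\|F_\Lambda-F\|_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{near}]
The wall data in \cite{OW} satisfy Assumption~\ref{wall}. The solutions satisfy Definition~\ref{regular}(iii). They also satisfy (ii), because $a*F\ge\frac12a*\mu$ by \cite[Lemma~2.8(i)]{OW}.

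By \cite[Propositions~6.3(i) and~6.8(i)]{OW}, the kinetic $C^{1/2}$ norm of $f$ on $J\times\overline\Om\times\{|v-v_0|<\langle v_0\rangle^{-1}\}$ is at most $C_Je^{-c_J|v_0|^2}$. Here $J$ is a compact time interval. The proofs of \cite[Lemmas~6.12 and~6.13]{OW} apply these propositions to an extension of $f$ to negative times, so $J=[0,T_*]$ is allowed. For $|Z-Z'|\le1$, the kinetic distance is $O(\la^{1/3}|Z-Z'|^{1/3})$. The Gaussian bound on $f$ controls the pairs not covered by this estimate. Hence Definition~\ref{regular}(i) holds with $\alpha=\frac16$.

For the last assertion, choose $\vartheta\in C_c^\infty(\Om)$ with $0\le\vartheta\le1$ and $\vartheta(x_0)=1$. Take the incoming density $\mu$ and
\[
F(0,x,v)=\mu(v)\bigl(1-\vartheta(x)\chi_0(|v|/R)\bigr),
\]
where $\chi_0$ is chosen with $\chi_0<1$ on $(-\infty,2)$. The perturbation vanishes near $\partial\Om$, so the compatibility conditions hold. Its derivatives are $O(e^{-\alpha_0|v|^2})$, and its Gaussian norm tends to zero as $R\to\infty$. For large $R$, \cite[Theorem~1.4]{OW} applies, and $\{F(0,x_0,\cdot)>0\}=\{|v|<2R\}$.
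\end{proof}

\begin{thebibliography}{99}
\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani and B. Wennberg, \emph{Entropy dissipation and long-range interactions}, Arch. Ration. Mech. Anal. 152 (2000), 327--355.
\bibitem{AV} R. Alexandre and C. Villani, \emph{On the Landau approximation in plasma physics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004), 61--95.
\bibitem{Bar} C. Bardos, \emph{Probl\`emes aux limites pour les \'equations aux d\'eriv\'ees partielles du premier ordre \`a coefficients r\'eels}, Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970), 185--233.
\bibitem{BS} G. Barles and P. E. Souganidis, \emph{Convergence of approximation schemes for fully nonlinear second order equations}, Asymptotic Anal. 4 (1991), 271--283.
\bibitem{CM} K. Carrapatoso and S. Mischler, \emph{The Landau equation in a domain}, arXiv:2407.09031.
\bibitem{DL} P. Degond and B. Lucquin-Desreux, \emph{The Fokker--Planck asymptotics of the Boltzmann collision operator in the Coulomb case}, Math. Models Methods Appl. Sci. 2 (1992), 167--182.
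\bibitem{Des} L. Desvillettes, \emph{On asymptotics of the Boltzmann equation when the collisions become grazing}, Transport Theory Statist. Phys. 21 (1992), 259--276.
\bibitem{DLM} R. J. DiPerna, P.-L. Lions and Y. Meyer, \emph{$L^p$ regularity of velocity averages}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991), 271--287.
\bibitem{DHYZ} R. Duan, L.-B. He, T. Yang and Y.-L. Zhou, \emph{Solutions to the non-cutoff Boltzmann equation in the grazing limit}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 41 (2024), 1--94.
\bibitem{GPV} I. M. Gamba, V. Panferov and C. Villani, \emph{Upper Maxwellian bounds for the spatially homogeneous Boltzmann equation}, Arch. Ration. Mech. Anal. 194 (2009), 253--282.
\bibitem{God} D. Godinho, \emph{Asymptotic of grazing collisions for the spatially homogeneous Boltzmann equation for soft and Coulomb potentials}, arXiv:1212.4971.
\bibitem{GHS} W. Golding, C. Henderson and L. Silvestre, \emph{Pointwise bounds and obstructions to blowup for the Landau and Boltzmann equations}, arXiv:2605.20426.
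\bibitem{Guo} Y. Guo, \emph{Decay and continuity of the Boltzmann equation in bounded domains}, Arch. Ration. Mech. Anal. 197 (2010), 713--809.
\bibitem{GHJO} Y. Guo, H. J. Hwang, J. W. Jang and Z. Ouyang, \emph{The Landau equation with the specular reflection boundary condition}, Arch. Ration. Mech. Anal. 236 (2020), 1389--1454; correction, 240 (2021), 605--626.
\bibitem{HY} L.-B. He and X. Yang, \emph{Well-posedness and asymptotics of grazing collisions limit of Boltzmann equation with Coulomb interaction}, SIAM J. Math. Anal. 46 (2014), 4104--4165.
\bibitem{HZ} L.-B. He and Y.-L. Zhou, \emph{Boltzmann equation with cutoff Rutherford scattering cross section near Maxwellian}, arXiv:2009.07598.
\bibitem{HST} C. Henderson, S. Snelson and A. Tarfulea, \emph{Local solutions of the Landau equation with rough, slowly decaying initial data}, arXiv:1909.05914.
\bibitem{IMS} C. Imbert, C. Mouhot and L. Silvestre, \emph{Decay estimates for large velocities in the Boltzmann equation without cutoff}, J. \'Ec. polytech. Math. 7 (2020), 143--184.
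\bibitem{Kim} C. Kim, \emph{Formation and propagation of discontinuity for Boltzmann equation in non-convex domains}, arXiv:1007.1997.
\bibitem{KS} C. Kim and J. Seo, \emph{Boundary-driven nonequilibrium for the Coulomb Landau equation}, arXiv:2610.30111.
\bibitem{KW} K. Kim and M. Weidner, \emph{Sharp regularity near the grazing set for kinetic Fokker--Planck equations}, arXiv:2603.04121.
\bibitem{Landau} L. D. Landau, \emph{Die kinetische Gleichung f\"ur den Fall Coulombscher Wechselwirkung}, Phys. Z. Sowjetunion 10 (1936), 154--164.
\bibitem{LW} C. Le Bihan and R. Winter, \emph{The grazing collisions limit from the linearized Boltzmann equation to the Landau equation for short-range potentials}, arXiv:2208.14918.
\bibitem{Mis00} S. Mischler, \emph{On the trace problem for solutions of the Vlasov equation}, Comm. Partial Differential Equations 25 (2000), 1415--1443.
\bibitem{Mis10} S. Mischler, \emph{Kinetic equations with Maxwell boundary conditions}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 43 (2010), 719--760.
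\bibitem{OW} Z. Ouyang and L. Wu, \emph{Global well-posedness of Landau equation in bounded domains}, arXiv:2610.40517.
\bibitem{ROW} X. Ros-Oton and M. Weidner, \emph{Optimal regularity for kinetic Fokker--Planck equations in domains}, arXiv:2505.11943.
\bibitem{Sil16} L. Silvestre, \emph{A new regularization mechanism for the Boltzmann equation without cut-off}, Comm. Math. Phys. 348 (2016), 69--100.
\bibitem{Sil22} L. Silvestre, \emph{H\"older estimates for kinetic Fokker--Planck equations up to the boundary}, Ars Inven. Anal. (2022), Paper No.~6.
\bibitem{Vil} C. Villani, \emph{On a new class of weak solutions to the spatially homogeneous Boltzmann and Landau equations}, Arch. Rational Mech. Anal. 143 (1998), 273--307.
\end{thebibliography}

\end{document}
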